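\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\qed}{\hspace*{\fill}\mbox{$\Box$}}
\newenvironment{proof}{\noindent{\bf Proof}: }{\qed\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Pinned Contours and Phase Coexistence\\ for the Hard-Core Model on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hard-core model with activity $\lambda$ weights each independent set $I$ of a graph by $\lambda^{|I|}$. Blanca, Galvin, Randall and Tetali proved that on $\Z^2$ it has multiple Gibbs states when $\lambda>5.3646$, and with Chen they lowered the bound to $5.3506$. Both proofs depend on large computer enumerations of self-avoiding walks.

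We give a short proof for all $\lambda\ge 5.3$ that can be checked by hand. It uses the fact that every convex corner of a contour is held in place by an occupied vertex. Once these vertices are included in the Peierls estimate, a $2\times2$ matrix suffices to count contours. The same approach shows, without fault lines or crosses, that Glauber dynamics mixes slowly on the torus for $\lambda\ge5.3$ and on boxes with free boundary for $\lambda\ge6.4$.
\end{abstract}

\section{Introduction}

The hard-core model describes a gas whose particles sit on the vertices of a graph and are too large to be adjacent. On a finite graph, the {\it Gibbs distribution} $\pi$ with {\it activity} $\lambda>0$ gives each independent set $I$ probability proportional to $\lambda^{|I|}$. The vertices of $I$ are called {\it occupied}. A {\it Gibbs state} on $\Z^2$ is a probability measure on independent sets under which, given the configuration outside any finite set $\Lambda$, each compatible $I$ has probability proportional to $\lambda^{|I\cap\Lambda|}$.

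Series expansions \cite{bet} place the transition from one Gibbs state to several at $\lambda\approx3.796$. On the side of uniqueness, a line of work including \cite{bs,weitz,rstvy} led to the bound $\lambda<2.538$ of Sinclair et al.\ \cite{sssy}. Dobrushin \cite{dob} proved coexistence for large $\lambda$, and in high dimensions Hadas and Peled \cite{hp} recently located the threshold up to a logarithmic factor.

In the plane, Blanca, Galvin, Randall and Tetali \cite{bgrt} proved coexistence for $\lambda>5.3646$. They encode contours as a kind of self-avoiding walk, called a {\it taxi walk}, and bound the number of these using a matrix of dimension $20114$ that records the walks of length $60$. The later version with Chen \cite{bcgrt} reaches $5.3506$, the best bound we know of, again by extensive computation. Without a computer, that argument gives $\lambda>5.8542$.

\medskip

\noindent{\bf Our first main result}: We prove the coexistence theorems of \cite{bgrt,bcgrt}, with a slightly better constant and with no enumeration.

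\begin{theorem}\label{thm-coex}
The hard-core model on $\Z^2$ has more than one Gibbs state at every activity $\lambda\ge5.3$.
\end{theorem}

The corresponding computational question concerns {\it Glauber dynamics}, a Markov chain with stationary distribution $\pi$ that adds or removes at most one vertex in each step. Slow mixing on the torus for large $\lambda$ is due to Borgs et al.\ \cite{bc7}. Randall \cite{randall} obtained explicit bounds using topological obstructions called fault lines. These bounds were improved in \cite{bgrt} to $\lambda>5.3646$ on the torus and $\lambda>7.1031$ on boxes with free boundary.

\medskip

\noindent{\bf Our second main result}: We recover both of these statements as well.

\begin{theorem}\label{thm-mix}
Let $G$ be the $n\times n$ torus with $n$ even and let $\lambda\ge5.3$, or let $G$ be the $n\times n$ box with free boundary and let $\lambda\ge6.4$. There is $c=c(\lambda)>0$ such that, for all large $n$, Glauber dynamics on $G$ has mixing time at least $e^{cn}$.
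\end{theorem}

\noindent{\bf Our techniques}: The framework is the Peierls argument of Dobrushin \cite{dob}, with the contours and the shift map used in \cite{bc7,gk}. As in \cite{bgrt}, we compare events that force a long contour, so that only an exponential growth rate matters. Our events are a variant of those suggested by Koteck\'y and used in \cite{bcgrt}.

The shift map shows that a contour of length $L$ has probability at most $(1+\lambda)^{-L/4}$. This estimate uses only that the vertices along the contour are unoccupied. But the contour surrounds a cluster of occupied vertices, so there is an occupied vertex just inside each convex corner. Each such vertex contributes a further factor $\lambda/(1+\lambda)$. With this saving it is enough to count contours using only the way they pass around a single vertex. Boundary vertices that meet many contour edges also play a special role in the high-dimensional work of Peled and Samotij \cite{ps}, but we have not seen this saving used in the plane.

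Section~\ref{sec-comb} defines contours and states the bound on their total weight. Section~\ref{sec-coex} proves Theorem~\ref{thm-coex}, and Section~\ref{sec-mix} proves Theorem~\ref{thm-mix}. The bound itself is proved in Section~\ref{sec-count}. A reader interested only in phase coexistence can skip Section~\ref{sec-mix}.

\section{Combinatorial background}\label{sec-comb}

\subsection{Droplets and pins}

A vertex $(i,j)$ is {\it even} or {\it odd} according to the parity of $i+j$. For $W\subset\Z^2$, let $\partial W$ be the set of edges with exactly one end in $W$.

\begin{definition}
A {\em droplet} is a finite set $W\subset\Z^2$, containing an odd vertex, such that $W$ and its complement are both connected and every odd vertex of $W$ has all four neighbors in $W$. Its {\em contour} is $\partial W$. A {\em pin} of $W$ is an odd vertex of $W$ that is the only neighbor in $W$ of some even vertex. We write $\Pin(W)$ for the set of pins.
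\end{definition}

Thus each contour edge joins an even vertex in $W$ to an odd vertex outside $W$. A droplet that meets $L$ rows, or $L$ columns, has $|\partial W|\ge L$.

An independent set $I$ {\it fits} $W$ if both ends of every contour edge are unoccupied and every pin is occupied. An {\it odd cluster} of $I$ is a connected component of the set consisting of the occupied odd vertices and their neighbors.

\begin{lemma}\label{lem-fill}
Let $C$ be a finite odd cluster of $I$, and let $W$ be the union of $C$ and the finite components of $\Z^2\setminus C$. Then $W$ is a droplet and $I$ fits $W$.
\end{lemma}

\begin{proof}
Clearly $W$ is finite and connected, with connected complement. Let $uv\in\partial W$ with $u\in W$. Then $u\in C$. The odd vertices of $C$ are occupied and have all their neighbors in $C$, so $u$ is even and has an occupied neighbor in $C$. Hence $u$ is unoccupied. So is $v$, since otherwise it would belong to $C$. Finally, if $u$ has only one neighbor in $W$, that neighbor must be the occupied one, so all pins are occupied.
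\end{proof}

\subsection{The weight of a droplet}

Throughout the paper we put
$$
x=(1+\lambda)^{-1/4},\qquad p=\frac{\lambda}{1+\lambda}=1-x^4,\qquad w(W)=x^{|\partial W|}\,p^{|\Pin(W)|}.
$$
The following bound is proved in Section~\ref{sec-count}. Here and below, implied constants may depend on $\lambda$.

\begin{lemma}\label{lem-count}
Let $\lambda\ge5.3$. There is $c>0$ such that the droplets $W$ that contain a given vertex and have $|\partial W|\ge L$ have total weight $O(e^{-cL})$.
\end{lemma}

\section{Proof of Theorem 1.1}\label{sec-coex}

In this section $G$ is a finite induced subgraph of $\Z^2$ with Gibbs distribution $\pi$, and $s$ is any one of the four unit vectors.

\subsection{The shift map}

Fix a droplet $W\subseteq G$ and a set $K\subseteq\Pin(W)$, and let $T=\{u\in W: u-s\notin W\}$. If $I$ fits $W$, let $\varphi(I)$ be the family of all sets
$$
(I\setminus W)\ \cup\ \big(((I\cap W)\setminus K)+s\big)\ \cup\ X,\qquad X\subseteq T\cup(K+s).
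$$
In words, we shift the part of $I$ inside $W$, and then choose freely the states of the vertices in $T$ and of the shifted pins $K+s$.

\begin{lemma}\label{lem-shift}
The members of $\varphi(I)$ are independent sets that agree with $I$ outside $W$. Distinct sets $I$ fitting $W$ give disjoint families, and
$$
\pi(I)=x^{|\partial W|}\,p^{|K|}\,\pi(\varphi(I)).
$$
\end{lemma}

\begin{proof}
Every vertex of $I\cap W$ has all its neighbors in $W$, so $(I\cap W)+s\subseteq W\setminus T$. The set $T$ is independent because its vertices are even. If $u\in T$ were adjacent to $v+s$ with $v\in I\cap W$, then $u-s\notin W$ would be adjacent to $v$, which is impossible. No vertex of $I\setminus W$ has a neighbor in $W$. Hence $(I\setminus W)\cup((I\cap W)+s)\cup T$ is independent, and so is each member $J$ of $\varphi(I)$. We recover $I$ from $J$ by removing $T$, shifting back inside $W$ and adding $K$.

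For each unit vector $d$, the even vertices $u\in W$ with $u+d\in W$ are in bijection with the odd vertices of $W$. So the same number of contour edges leave $W$ in each of the four directions, and $|T|=|\partial W|/4$. Summing over $X$ now gives
$$
\pi(\varphi(I))=\pi(I)\,\lambda^{-|K|}(1+\lambda)^{|K|+|\partial W|/4},
$$
as required.
\end{proof}

\subsection{The Peierls argument}

Let $U=\{(i,i+1):0\le i<m\}$, a diagonal row of $m$ odd vertices, and suppose that $G$ contains $U$ and $U+s$. Let $\A$ be the event that all of $U$ is occupied, and $\A'$ the event that all of $U+s$ is occupied. At most $5m$ vertices lie in or next to $U$, and deleting them from $G$ divides the partition function by at most $(1+\lambda)^{5m}$. The same holds for $U+s$, so
\begin{equation}\label{eq-pos}
\pi(\A),\ \pi(\A')\ \ge\ \delta:=\lambda^m(1+\lambda)^{-5m}.
\end{equation}

Let $W$ be a droplet with $U\subseteq W\subseteq G$. Then $|\partial W|\ge m$. Only the two ends of $U$ can be pins of $W$, since every neighbor of any other vertex of $U$ has two neighbors in $U$. Apply Lemma~\ref{lem-shift} with $K=\Pin(W)\setminus U$. If $I\in\A$ fits $W$ then $\varphi(I)\subseteq\A'$, so these sets $I$ have total probability at most $p^{-2}w(W)\pi(\A')$. Summing over $W$ with Lemma~\ref{lem-count}, we can fix $m$, depending only on $\lambda$, so that
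\begin{equation}\label{eq-half}
\pi\big(I\in\A \mbox{ and $I$ fits a droplet $W$ with } U\subseteq W\subseteq G\big)\ \le\ \tfrac12\,\pi(\A').
\end{equation}

Now let $G$ be the diamond $\{(i,j):|i|+|j|\le2n\}$, with $n$ large. If $I\in\A$, then $U$ lies in a single odd cluster. Every odd vertex of $G$ has its four neighbors in $G$, and $\Z^2\setminus G$ is connected, so the droplet given by Lemma~\ref{lem-fill} lies in $G$. Thus (\ref{eq-half}) says that $\pi(\A)\le\frac12\pi(\A')$.

By compactness these distributions have a subsequential weak limit $\mu$ as $n\to\infty$, and any such limit is a Gibbs state (see \cite[Chapter 4]{georgii}). The events $\A$ and $\A'$ depend on finitely many vertices, so $\mu(\A)\le\frac12\mu(\A')$ and $\mu(\A')\ge\delta>0$. The translate of $\mu$ by $-s$ is also a Gibbs state, and it gives $\A$ probability $\mu(\A')\ne\mu(\A)$. This proves Theorem~\ref{thm-coex}. \qed

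\section{Proof of Theorem 1.2}\label{sec-mix}

\subsection{The bottleneck}

We use the standard conductance bound \cite[Theorem 7.4]{lp}. For a chain with transition matrix $P$ and stationary distribution $\pi$, and any set $S$ of states with $0<\pi(S)<1$, the time to come within total variation distance $1/4$ of $\pi$ satisfies
\begin{equation}\label{eq-cond}
t_{\rm mix}\ \ge\ \frac{\min\{\pi(S),\pi(S^c)\}}{4\sum_{I\in S,\,J\notin S}\pi(I)P(I,J)}.
\end{equation}

Let $G$ and $\lambda$ be as in Theorem~\ref{thm-mix}, with $n$ large. Odd clusters are now formed using neighbors in $G$. The {\it span} of a connected set is the larger of the number of rows and the number of columns that it meets. Let $\Omega_k$ be the set of configurations whose odd clusters all have span at most $k$, and put $r=\lfloor n/4\rfloor$.

Only the addition of an odd vertex $v$ can enlarge an odd cluster, and the clusters that are then merged each contain a neighbor of $v$. So every step from $\Omega_r$ ends in $\Omega_{2r+1}$. On the torus, a connected set of span at most $2r+1$ lies, together with its neighbors, in a rectangle that does not wrap around. The results of Sections~\ref{sec-comb} and~\ref{sec-coex} therefore apply unchanged to clusters and droplets of such span.

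\begin{lemma}\label{lem-neck}
There is $c>0$ such that $\pi(\Omega_{2r+1}\setminus\Omega_r)\le e^{-cn}\,\pi(\Omega_{2r+1})$ for all large $n$.
\end{lemma}

We first deduce the theorem. Place $U$ at the center of $G$. All our arguments are symmetric under exchanging even with odd and $s$ with $-s$, so we may assume that $\pi(\A)\ge\pi(\A')$. If $I\in\A\cap\Omega_r$, the cluster containing $U$ has span at most $n/4$ and so stays away from the boundary, if there is one. Lemma~\ref{lem-fill} and (\ref{eq-half}) give $\pi(\A\cap\Omega_r)\le\frac12\pi(\A)$, and then (\ref{eq-pos}) gives $\pi(\Omega_r^c)\ge\delta/2$.

Take $S=\Omega_r$ in (\ref{eq-cond}). The numerator is at least $\delta\pi(\Omega_r)/2$. By stationarity the sum in the denominator is at most $\pi(\Omega_{2r+1}\setminus\Omega_r)$, which for large $n$ is at most $2e^{-cn}\pi(\Omega_r)$ by Lemma~\ref{lem-neck}. Hence $t_{\rm mix}\ge\delta e^{cn}/16$. It remains to prove the lemma.

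\subsection{Periodic boundary conditions}\label{sec-torus}

Each $I\in\Omega_{2r+1}\setminus\Omega_r$ has an odd cluster with span in $(r,2r+1]$. By Lemma~\ref{lem-fill} it fits a droplet $W$ with the same span, and $|\partial W|>r$. Apply Lemma~\ref{lem-shift} with $K=\Pin(W)$. In any $J\in\varphi(I)$ the odd ends of the contour edges are still unoccupied, so each odd cluster of $J$ lies either in $W$ or in an odd cluster of $I$. Hence $\varphi(I)\subseteq\Omega_{2r+1}$, and the sets $I$ that give rise to $W$ have total probability at most $w(W)\pi(\Omega_{2r+1})$. By Lemma~\ref{lem-count}, the weights of these droplets sum to $O(n^2e^{-cr})$. This proves Lemma~\ref{lem-neck} for the torus. \qed

\subsection{Free boundary conditions}

In a box, the shift may push particles over the edge. Following \cite{randall,bgrt}, we delete the last column and pay for it with the partition function of a path. Pins are not needed here.

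Let $I\in\Omega_{2r+1}\setminus\Omega_r$, and choose an odd cluster $C$ with span in $(r,2r+1]$. The rows and columns missed by $C$ all lie in one component of $G\setminus C$. Let $W$ be the rest of $G$, and let $\gamma$ be the set of edges of $G$ with exactly one end in $W$. Then $W$ is connected and has the same span as $C$, so $|\gamma|>r$. As in Lemma~\ref{lem-fill}, each edge of $\gamma$ has both ends unoccupied, and its end in $W$ is even. The set $W$ misses the first column or the last. The two cases are mirror images, so we assume the former and take $s=(1,0)$.

Since $W$ and $G\setminus W$ are connected, $\gamma$ is a cycle in the planar dual of $G$. We view it as a self-avoiding walk on the centers of unit squares, either closed or with both ends outside the box, and orient it with $W$ on its right. Suppose it has $a$ up steps and $b$ down steps. These correspond to the places where a row, read from left to right, enters and leaves $W$. So $T=\{u\in W:u-s\notin W\}$ has $a$ vertices, and the part $H$ of $W$ in the last column has $a-b$ vertices. Moreover $H$ is a path or is empty, because $\gamma$ cuts the boundary cycle of $G$ at most twice.

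Delete $I\cap H$, shift the rest of $I\cap W$ by $s$, and add any subset of $T$. Exactly as in Lemma~\ref{lem-shift} and Section~\ref{sec-torus}, the resulting sets are independent, lie in $\Omega_{2r+1}$, and determine $I\setminus H$. Let $\rho$ be the positive root of $\rho^2=\rho+\lambda$. The partition function $Z_h$ of a path on $h$ vertices satisfies $Z_h=Z_{h-1}+\lambda Z_{h-2}$, so $Z_h\le\rho^{h+1}$ by induction. Summing over $I\cap H$, we find that the sets $I$ giving rise to $W$ have total probability at most
$$
\rho^{a-b+1}(1+\lambda)^{-a}\,\pi(\Omega_{2r+1})=\rho\,\alpha^a\beta^b\,\pi(\Omega_{2r+1}),
\qquad \alpha=\frac{\rho}{1+\lambda},\quad\beta=\frac1\rho.
$$
For $\lambda\ge6.4$ we have $\rho>3.078$, and so $1/\alpha=\rho-1+1/\rho>2.4$. Thus $\alpha<5/12$ and $\beta<1/3$.

It remains to sum $\alpha^a\beta^b$ over walks. The steps of $\gamma$ are alternately horizontal and vertical, since two consecutive parallel steps would give two adjacent even vertices. In particular $a+b\ge r/2$. Group the vertical steps into maximal runs in the same direction. No four consecutive steps close up a unit square. So, except at the two ends of the walk, the horizontal direction can reverse only across a vertical step that is neither first nor last in its run. If vertical steps have weight $z$, a run therefore has total weight at most
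$$
F(z)=z+\sum_{j\ge2}2^{j-2}z^j=z+\frac{z^2}{1-2z}.
$$
Up runs and down runs alternate, and $F(5/12)F(1/3)=\frac{35}{24}\cdot\frac23<1$. There are $O(n^2)$ choices for the starting point and the behavior at the two ends, so $\sum_\gamma(5/12)^a(1/3)^b=O(n^2)$. Hence $\sum_\gamma\alpha^a\beta^b=O(n^2\theta^{r/2})$, where $\theta=\max\{12\alpha/5,\,3\beta\}<1$. This completes the proof of Lemma~\ref{lem-neck}, and of Theorem~\ref{thm-mix}. \qed

\section{Droplets: Bounds and Limits}\label{sec-count}

We now prove Lemma~\ref{lem-count}. The {\it cell} of an odd vertex is the closed square, tilted by $45$ degrees, whose corners are its four neighbors. The cells tile the plane, and each edge of $\Z^2$ joins the center of a cell to one of its corners. Given a droplet $W$, call a cell {\it inner} if its center is in $W$, and {\it outer} otherwise. The even vertices of $W$ are exactly the corners of inner cells.

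Thicken the union of the inner cells slightly. Its boundary consists of simple closed curves, which between them cross each edge of $\partial W$ once and cross no other edge. The edges crossed by any one curve form a cut of $\Z^2$. Since $W$ and its complement are connected, no proper subset of $\partial W$ is a cut, so there is just one curve.

Follow this curve with the inner cells on the left. It runs once along each side that separates an inner cell from an outer one. At each corner it turns left, goes straight ($\sS$) or turns right ($\sR$), and in doing so it crosses $3$, $2$ or $1$ edges of $\partial W$, respectively. At a left turn the corner belongs to only one inner cell, so the center of that cell is a pin.

We may ignore the droplets with a single inner cell. Cut the curve after each $\sS$ and each $\sR$, and call the pieces {\it visits}. A visit follows $k+1$ consecutive sides of one inner cell, making $k\le3$ left turns. It then exits by $\sS$ to a cell that shares a side with this one, or by $\sR$ to a cell that shares only a corner. The {\it type} of a visit, one of $\sS\sS$, $\sS\sR$, $\sR\sS$, $\sR\sR$, records how it is entered and how it exits. We need two observations.

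\begin{enumerate}
\item[(a)] {\it A visit of type $\sR\sR$ has $k\ge1$.} Two consecutive right turns would follow three sides of one outer cell. All four of its corners would be in $W$, and its center would be isolated in the complement of $W$.
\item[(b)] {\it If the curve follows all four sides of an inner cell, then every visit to that cell has type $\sR\sR$.} Indeed, the cell shares no side with another inner cell.
\end{enumerate}

By (b), $k=3$ occurs only for type $\sR\sR$. Also by (b), if a cell has two visits with $k\ge1$, then they use two sides each, so both have type $\sR\sR$ and $k=1$. Give a visit {\it credit} $0$ if $k=0$, credit $1/2$ if it has type $\sR\sR$ and $k=1$, and credit $1$ otherwise. Only pins receive credit, and each receives at most $1$ in total. Since $p<1$, it follows that
$$
w(W)\ \le\ \prod_{\rm visits}x^{3k+j}\,p^{\,\rm credit},
$$
where $j=2$ for an exit by $\sS$ and $j=1$ for an exit by $\sR$. Summing the factor on the right over the values of $k$ allowed for each type gives the matrix
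$$
M=\begin{pmatrix}M_{\sS\sS}&M_{\sS\sR}\\ M_{\sR\sS}&M_{\sR\sR}\end{pmatrix}
=\begin{pmatrix}fx^2&fx\\ fx^2&gx\end{pmatrix},
\qquad
\begin{aligned}
f&=1+px^3+px^6,\\
g&=\sqrt p\,x^3+px^6+px^9.
\end{aligned}
$$

A droplet is determined by the directed side on which one visit begins, together with the sequence of turns. If the curve has $t$ visits and surrounds a given vertex, there are $O(t^2)$ choices for that side. So the droplets that contain this vertex and have $t$ visits have total weight $O(t^2\,{\rm tr}\,M^t)$. They satisfy $|\partial W|\le10t$. It therefore suffices to show that $M$ has spectral radius less than $1$.

The entries of $M$ are polynomials with nonnegative coefficients in $x$ and $x\sqrt p=\sqrt{x^2-x^6}$. Both quantities decrease as $\lambda$ increases beyond $2$, so we need only consider $\lambda=5.3$. There
$$
x<0.6312,\quad x^3<0.2515,\quad x^6<0.0633,\quad x^9<0.016,\quad p<0.8413,\quad \sqrt p<0.9173.
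$$
Hence $f<1.265$ and $g<0.2975$, and entry by entry
$$
M\le\begin{pmatrix}0.504&0.799\\0.504&0.188\end{pmatrix}.
$$
This last matrix has spectral radius less than $1$, because its diagonal entries are less than $1$ and
$$
0.504\times0.799=0.402696<0.402752=(1-0.504)(1-0.188).
$$
This proves Lemma~\ref{lem-count}. \qed

\medskip

The constant $5.3$ is not the limit of the method, since the count ignores almost all of the self-avoidance of the curve. Other bounds on the number of contours can also be used in its place. For instance, the midpoints of the edges crossed by the curve, taken in order, trace a closed taxi walk in the sense of \cite{bgrt}. So Lemma~\ref{lem-count} also holds when $\lambda>\mu_t^4-1$, where $\mu_t$ is the connective constant of taxi walks, and Section~\ref{sec-coex} then gives the form of the coexistence theorem stated in \cite[Theorem~3.1]{bgrt}. We do not expect local refinements of this kind to reach the predicted value $3.796$.

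\begin{thebibliography}{99}

\bibitem{bet} R.~J. Baxter, I.~G. Enting and S.~K. Tsang, Hard-square lattice gas, {\it J. Stat. Phys.} {\bf 22} (1980), 465--489.

\bibitem{bs} J. van den Berg and J.~E. Steif, Percolation and the hard-core lattice gas model, {\it Stochastic Process. Appl.} {\bf 49} (1994), 179--197.

\bibitem{bcgrt} A. Blanca, Y. Chen, D. Galvin, D. Randall and P. Tetali, Phase coexistence for the hard-core model on $\Z^2$, {\it Combin. Probab. Comput.} {\bf 28} (2019), 1--22.

\bibitem{bgrt} A. Blanca, D. Galvin, D. Randall and P. Tetali, Phase coexistence and slow mixing for the hard-core model on $\Z^2$, arXiv:1211.6182 (2012).

\bibitem{bc7} C. Borgs, J.~T. Chayes, A. Frieze, J.~H. Kim, P. Tetali, E. Vigoda and V.~H. Vu, Torpid mixing of some Monte Carlo Markov chain algorithms in statistical physics, {\it Proc. 40th FOCS} (1999), 218--229.

\bibitem{dob} R.~L. Dobrushin, The problem of uniqueness of a Gibbsian random field and the problem of phase transitions, {\it Funct. Anal. Appl.} {\bf 2} (1968), 302--312.

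\bibitem{gk} D. Galvin and J. Kahn, On phase transition in the hard-core model on $\Z^d$, {\it Combin. Probab. Comput.} {\bf 13} (2004), 137--164.

\bibitem{georgii} H.-O. Georgii, {\it Gibbs Measures and Phase Transitions}, de Gruyter, 1988.

\bibitem{hp} D. Hadas and R. Peled, On the critical fugacity of the hard-core model on regular bipartite graphs, arXiv:2603.27144 (2026).

\bibitem{lp} D.~A. Levin and Y. Peres, {\it Markov Chains and Mixing Times}, 2nd ed., American Mathematical Society, 2017.

\bibitem{ps} R. Peled and W. Samotij, Odd cutsets and the hard-core model on $\Z^d$, {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 50} (2014), 975--998.

\bibitem{randall} D. Randall, Slow mixing of Glauber dynamics via topological obstructions, {\it Proc. 17th SODA} (2006), 870--879.

\bibitem{rstvy} R. Restrepo, J. Shin, P. Tetali, E. Vigoda and L. Yang, Improved mixing condition on the grid for counting and sampling independent sets, {\it Probab. Theory Related Fields} {\bf 156} (2013), 75--99.

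\bibitem{sssy} A. Sinclair, P. Srivastava, D. \v{S}tefankovi\v{c} and Y. Yin, Spatial mixing and the connective constant: optimal bounds, {\it Probab. Theory Related Fields} {\bf 168} (2017), 153--197.

\bibitem{weitz} D. Weitz, Counting independent sets up to the tree threshold, {\it Proc. 38th STOC} (2006), 140--149.

\end{thebibliography}

\end{document}
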